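# A SHORT PROOF OF THE SINCLAIR–SMITH FACTORIZATION THEOREM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Sinclair and Smith proved that a von Neumann algebra $\mathcal M$ is injective exactly when every completely bounded bilinear operator $\mathcal M\times\mathcal M\to\mathcal M$ can be written as $\sum_j\psi_j(x)\theta_j(y)$, with completely bounded linear operators $\psi_j,\theta_j\colon\mathcal M\to\mathcal M$. We give short proofs of both implications, including the optimal norm and the complete quotient property. The factors come from Zorn's lemma and the Cauchy–Schwarz inequality, without semidiscreteness or the structure theory of Hilbert modules. For a non-injective algebra we write down an operator that has no factorization, without appealing to Haagerup's theorem on decomposable operators.

## §1. Introduction

The injectivity of a von Neumann algebra $\mathcal N$ can be recognized from the way in which operators into $\mathcal N$ break up into simpler ones. Wittstock [13] showed that a completely bounded operator from a $C^*$-algebra into an injective algebra is a linear combination of completely positive operators. Haagerup [4, Theorem 2.1] proved that this property, for operators on $\ell^\infty$ alone, forces $\mathcal N$ to be injective. Sinclair and Smith [9] found a multiplicative counterpart. If $\mathcal M$ is an infinite dimensional von Neumann algebra, then $\mathcal N$ is injective if and only if every completely bounded bilinear operator $\phi\colon\mathcal M\times\mathcal M\to\mathcal N$ has a factorization
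$$\phi(x,y)=\sum_{j\in\Lambda}\psi_j(x)\theta_j(y) \tag{1.1}$$
in which the $\psi_j$ and $\theta_j$ are completely bounded and take their values in $\mathcal N$. This paper gives a simpler proof of their theorem.

The construction of (1.1) in [9] uses the semidiscreteness of injective algebras, and so depends on Connes' work [3]. It also needs an extension theorem for bilinear module maps and the structure of normal representations. Le Merdy, Todorov and Turowska [6, Section 5] gave a much shorter construction based on Hilbert $C^*$-modules. Theirs is the simplest earlier proof known to us, and it is the closest to ours. We keep their idea of working with an $\mathcal N$-valued inner product, but need no theory of Hilbert modules. We subtract forms $f(s)^*f(t)$ from the inner product until nothing is left, and the Cauchy–Schwarz inequality shows that the process cannot stop early. No completion, dual module or orthonormal basis is required.

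For the converse, the argument in [9] polarizes (1.1), averages between the two variables, and then quotes Haagerup's theorem, where most of the work lies. We replace these three steps by one explicit operator. If this operator had a factorization, evaluation in a suitable state would bound a divergent series. The ingredients come from the proof of Haagerup's theorem [4, Section 2]: a spectral gap obtained by Connes' hypertrace method [3], a Cauchy–Schwarz estimate, the passage to long products, and a reduction to finite algebras. Our contribution is their direct assembly, which needs no decomposable norms or uniform constants. Each ingredient is proved below, and the decomposability theorem comes out as a by-product.

Section 2 fixes notation and states the two general theorems that we quote. All other background is textbook material [5, 11]. Injectivity gives factorizations in Theorem 3.2, and the converse is Theorem 4.4. Section 5 deduces the full list of equivalences in [9, Theorem 6.1].

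## §2. Notation and definitions

The letters $\mathcal M,\mathcal N$ denote von Neumann algebras, with $\mathcal N$ acting on $H$, and $\mathcal X,\mathcal Y$ denote operator spaces. A *conditional expectation* is a norm one projection onto a von Neumann subalgebra, whose unit may be smaller than that of the containing algebra. By Tomiyama's theorem it is completely positive and is a bimodule map over its range. The algebra $\mathcal N$ is *injective* if it is the range of a conditional expectation on $B(H)$. This property does not depend on the representation. It passes to finite direct sums, to $\mathcal N\overline\otimes B(L)$ for any Hilbert space $L$, and to ranges of conditional expectations on $\mathcal N$.

A bilinear operator $\phi\colon\mathcal X\times\mathcal Y\to\mathcal N$ has amplifications $\phi_d((x_{ij}),(y_{ij}))=(\sum_k\phi(x_{ik},y_{kj}))$ on $d\times d$ matrices, and $\|\phi\|_{cb}=\sup_d\|\phi_d\|$. We write $CB^2(\mathcal X\times\mathcal Y,\mathcal N)$ for the space of those $\phi$ with $\|\phi\|_{cb}<\infty$. Its $d\times d$ matrices are normed as elements of $CB^2(\mathcal X\times\mathcal Y,\mathbb M_d(\mathcal N))$.

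**Theorem A** (Christensen–Sinclair [2], Paulsen–Smith [8]). *If $\phi\in CB^2(\mathcal X\times\mathcal Y,B(H))$, then there are a Hilbert space $K$ and linear operators $\alpha\colon\mathcal X\to B(K,H)$, $\beta\colon\mathcal Y\to B(H,K)$ such that $\phi(x,y)=\alpha(x)\beta(y)$ and $\|\alpha\|_{cb}\|\beta\|_{cb}=\|\phi\|_{cb}$.*

**Theorem B** (Takesaki [10], [12, Chapters X and XII]). *A von Neumann algebra $\mathcal N$ of type III is a crossed product $\mathcal R\rtimes\mathbb R$ with $\mathcal R$ semifinite. The subalgebra $\mathcal R$ is the fixed point algebra of the dual action of $\mathbb R$ on $\mathcal N$, and $\mathcal N$ is the fixed point algebra of an action of $\mathbb R$ on $\mathcal R\overline\otimes B(L^2(\mathbb R))$.*

Given $\psi_j\in CB(\mathcal X,\mathcal N)$ and $\theta_j\in CB(\mathcal Y,\mathcal N)$ for $j\in\Lambda$, let $\psi(x)$ be the row with entries $\psi_j(x)$, and let $\theta(y)$ be the column with entries $\theta_j(y)$. Following [9], a factorization (1.1) is of *type B* if
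$$\psi\colon\mathcal X\to B(\ell_2(\Lambda,H),H),\qquad \theta\colon\mathcal Y\to B(H,\ell_2(\Lambda,H))$$
are well defined bounded operators, and of *type CB* if they are completely bounded. In either case the sum in (1.1) converges weakly to $\psi(x)\theta(y)$, and
$$\|\phi\|_{cb}\le\|\psi\|_{cb}\|\theta\|_{cb}. \tag{2.1}$$
In [9] these conditions are phrased in terms of the bilinear operators $\Psi(x_1,x_2^*)=\psi(x_1)\psi(x_2)^*$ and $\Theta(y_1^*,y_2)=\theta(y_1)^*\theta(y_2)$. The two formulations agree, since $\|\Psi\|_{cb}=\|\psi\|_{cb}^2$ and $\|\Theta\|_{cb}=\|\theta\|_{cb}^2$, and likewise for the ordinary norms.

The $w^*$-Haagerup tensor product of dual operator spaces is $\mathcal E\otimes_{w^*h}\mathcal F=(\mathcal E_*\otimes_h\mathcal F_*)^*$; see [1]. By Theorem A with $H=\mathbb C^d$, the $d\times d$ matrices over this space are the products
$$\psi\odot\theta=\Big(\sum_{j\in\Lambda}\psi_{pj}\otimes\theta_{jq}\Big)_{p,q}$$
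of a bounded $d\times\Lambda$ matrix $\psi$ over $\mathcal E$ and a bounded $\Lambda\times d$ matrix $\theta$ over $\mathcal F$. The norm is the least value of $\|\psi\|\,\|\theta\|$. Taking $\mathcal E=CB(\mathcal X,\mathcal N)$ and $\mathcal F=CB(\mathcal Y,\mathcal N)$, we have the product map
$$\nu\colon\mathcal E\otimes_{w^*h}\mathcal F\to CB^2(\mathcal X\times\mathcal Y,\mathcal N),\qquad \nu(\psi\odot\theta)(x,y)=\psi(x)\theta(y).$$
To see that $\nu$ is well defined, choose an orthonormal basis $(\zeta_k)$ of $H$. Then $\langle\psi(x)\theta(y)\xi,\eta\rangle$ is the sum of the absolutely convergent series
$$\sum_k\sum_j\langle\psi_j(x)\zeta_k,\eta\rangle\langle\theta_j(y)\xi,\zeta_k\rangle,$$
and each inner sum is a value of the functional $\psi\odot\theta$. By (2.1), $\nu$ is a complete contraction. Its range consists of the operators with a type CB factorization.

## §3. Factorization when the range is injective

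Let $V$ be a right $\mathcal N$-module. A *positive form* on $V$ is a sesquilinear map $b\colon V\times V\to\mathcal N$, linear in the second variable, such that
$$b(t,t)\ge0,\qquad b(s,ta)=b(s,t)a,\qquad s,t\in V,\ a\in\mathcal N.$$
Polarization gives $b(s,t)^*=b(t,s)$. The conclusion of the next lemma can also be derived from Paschke's theory of self-dual modules [7, Section 3]. The point here is the direct proof.

**Lemma 3.1.** *For every positive form $b$ on $V$ there is a set $\Lambda$ of linear $\mathcal N$-module maps $f\colon V\to\mathcal N$ such that*
$$b(s,t)=\sum_{f\in\Lambda}f(s)^*f(t),\qquad s,t\in V, \tag{3.1}$$
*with weak convergence.*

**Proof.** Call a set of module maps *admissible* if $\sum_f f(t)^*f(t)\le b(t,t)$ for all $t\in V$. This is a condition on finite subsets, so Zorn's lemma gives a maximal admissible set $\Lambda$. The sum in (3.1) converges by polarization, and the remainder
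$$r(s,t)=b(s,t)-\sum_{f\in\Lambda}f(s)^*f(t)$$
is a positive form.

If $r\ne0$, choose $s$ with $\|r(s,s)\|=1$ and put $g(t)=r(s,t)$. Then $g$ is a module map, and
$$\begin{aligned}0\le r\big(t-sg(t),\,t-sg(t)\big)&=r(t,t)-2g(t)^*g(t)+g(t)^*r(s,s)g(t)\\&\le r(t,t)-g(t)^*g(t).\end{aligned}$$
Thus $\Lambda\cup\{\lambda g\}$ is admissible whenever $|\lambda|=1$. By maximality, $\Lambda$ contains all the maps $\lambda g$. There are infinitely many of them, and each contributes the same non-zero term $r(s,s)^2$ to the bounded sum $\sum_{f\in\Lambda}f(s)^*f(s)$. This is impossible, so $r=0$. ∎

**Theorem 3.2.** *If $\mathcal N$ is injective, then every $\phi\in CB^2(\mathcal X\times\mathcal Y,\mathcal N)$ has a type CB factorization with $\|\psi\|_{cb}\|\theta\|_{cb}=\|\phi\|_{cb}$.*

**Proof.** Write $\phi(x,y)=\alpha(x)\beta(y)$ as in Theorem A, and let $\mathbb E\colon B(H)\to\mathcal N$ be a conditional expectation. Apply Lemma 3.1 to $V=B(H,K)$ and $b(s,t)=\mathbb E(s^*t)$. Define linear operators into $\mathcal N$ by
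$$\psi_f(x)=f(\alpha(x)^*)^*,\qquad\theta_f(y)=f(\beta(y)),\qquad f\in\Lambda.$$
Three applications of (3.1) give
$$\begin{aligned}\psi(x)\theta(y)&=\mathbb E(\alpha(x)\beta(y))=\phi(x,y),\\ \psi(x_1)\psi(x_2)^*&=\mathbb E(\alpha(x_1)\alpha(x_2)^*),\\ \theta(y_1)^*\theta(y_2)&=\mathbb E(\beta(y_1)^*\beta(y_2)).\end{aligned}$$
The first identity is the factorization. The second shows that $\psi_d(X)\psi_d(X)^*=\mathbb E_d(\alpha_d(X)\alpha_d(X)^*)$ for $X\in\mathbb M_d(\mathcal X)$, so $\|\psi\|_{cb}\le\|\alpha\|_{cb}$. In the same way the third gives $\|\theta\|_{cb}\le\|\beta\|_{cb}$. Equality of norms follows from (2.1). ∎

## §4. Factorization forces injectivity

Let $S_2(H)$ be the Hilbert space of Hilbert–Schmidt operators on $H$. With $u_1,\dots,u_n\in B(H)$ we associate the operator
$$A\colon S_2(H)\to S_2(H),\qquad A(h)=\frac1n\sum_{i=1}^n u_ihu_i^*. \tag{4.1}$$
The following proposition constructs the operator without a factorization. The two lemmas after it show that its hypothesis holds in every non-injective algebra.

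**Proposition 4.1.** *Suppose that there are a state $\omega$ on $\mathcal N$, not necessarily normal, and $u_1,\dots,u_n\in\mathcal N$ such that*
$$\|A\|<1,\qquad \omega(u_ixu_i^*)=\omega(x)\quad(x\in\mathcal N,\ 1\le i\le n). \tag{4.2}$$
*If $\mathcal M$ is infinite dimensional, then some $\phi\in CB^2(\mathcal M\times\mathcal M,\mathcal N)$ has no factorization of type B.*

**Proof.** For a word $w=(i_1,\dots,i_k)$ of length $|w|=k\ge1$ in the letters $1,\dots,n$, put $u_w=u_{i_1}\cdots u_{i_k}$. Choose pairwise orthogonal non-zero projections $q_w\in\mathcal M$, one for each word, and states $\rho_w$ on $\mathcal M$ with $\rho_w(q_w)=1$. Define
$$T_k(x)=n^{-k}\sum_{|w|=k}\rho_w(x)u_w,\qquad \phi(x,y)=\sum_{k=1}^\infty T_k(xy). \tag{4.3}$$

To show that $\phi$ is defined and completely bounded, it is enough to prove that
$$\|T_k\|_{cb}\le\|A\|^{k/2}. \tag{4.4}$$
If $X\in\mathbb M_d(\mathcal M)$ is a contraction, then $(T_k)_d(X)=n^{-k}\sum_{|w|=k}u_w\otimes c_w$ for contractions $c_w\in\mathbb M_d$. Identify $H\otimes\mathbb C^d$ with the Hilbert–Schmidt operators $\mathbb C^d\to H$, so that $u\otimes c$ acts by $s\mapsto usc^{\mathsf T}$. Unit vectors in this space have polar decompositions $s=a^2v_1$ and $t=b^2v_2$, where $v_1,v_2$ are partial isometries and $a,b\ge0$ satisfy $\operatorname{tr}a^4=\operatorname{tr}b^4=1$. Hölder's inequality gives $\|azb\|_2\le\|z\|$ for $z\in B(H)$. Hence
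$$|\langle u_wsc_w^{\mathsf T},t\rangle|=\big|\operatorname{tr}\big((bu_wa)(av_1c_w^{\mathsf T}v_2^*b)\big)\big|\le\|bu_wa\|_2 .$$
Averaging over the $n^k$ words of length $k$, we obtain
$$|\langle (T_k)_d(X)s,t\rangle|^2\le n^{-k}\sum_{|w|=k}\|bu_wa\|_2^2=\langle A^k(a^2),b^2\rangle\le\|A\|^k,$$
which is (4.4).

Now suppose that $\phi(x,y)=\psi(x)\theta(y)$ is a type B factorization. We have $\phi(q_w,q_w)=n^{-|w|}u_w$, and $\omega(u_wxu_w^*)=\omega(x)$ by (4.2). Apply the Cauchy–Schwarz inequality to the scalar form $\omega(c_1^*c_2)$ on bounded columns with entries in $\mathcal N$:
$$\begin{aligned}n^{-|w|}&=\omega\big(\psi(q_w)\theta(q_w)u_w^*\big)\\&\le\tfrac12\,\omega\big(\psi(q_w)\psi(q_w)^*\big)+\tfrac12\,\omega\big(u_w\theta(q_w)^*\theta(q_w)u_w^*\big)\\&=\tfrac12\,\omega\big(\psi(q_w)\psi(q_w)^*+\theta(q_w)^*\theta(q_w)\big).\end{aligned} \tag{4.5}$$
The finite sum $\sum_{|w|\le m}\psi(q_w)\psi(q_w)^*$ is the average of $\psi(z)\psi(z)^*$ over the contractions $z=\sum_{|w|\le m}\pm q_w$. Its norm is therefore at most $\|\psi\|^2$, and the same argument applies to $\theta$. Summing (4.5) over $|w|\le m$ gives
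$$m\le\tfrac12\big(\|\psi\|^2+\|\theta\|^2\big)$$
for every $m$, a contradiction. ∎

The next two lemmas are known. The first is due to Connes [3] for factors and to Haagerup [4] in general, and the second is a form of the reduction used in [4]. We include the proofs.

**Lemma 4.2.** *Let $\mathcal P\subseteq B(K)$ be a non-injective von Neumann algebra with a faithful normal tracial state $\tau$. Then there are a non-zero central projection $p\in\mathcal P$ and unitaries $u_1,\dots,u_n$ of $p\mathcal P$ for which $\|A\|<1$ on $S_2(K)$.*

**Proof.** Suppose instead that $\|A\|=1$ for all such choices. Let $\mathcal S$ be the weak$^*$ compact convex set of states $\Omega$ on $B(K)$ with $\Omega(ax)=\Omega(xa)$ for all $a\in\mathcal P$, $x\in B(K)$.

We first show that each non-zero central projection $p$ satisfies $\Omega(p)=1$ for some $\Omega\in\mathcal S$. Given unitaries $u_1=p,u_2,\dots,u_n$ of $p\mathcal P$, there are unit vectors $h_m=ph_mp$ in $S_2(K)$ with $\|A(h_m)\|_2\to1$. By uniform convexity, $\|u_ih_mu_i^*-h_m\|_2\to0$ for each $i$. Any cluster point $\Omega$ of the states $x\mapsto\langle xh_m,h_m\rangle$ thus satisfies $\Omega(p)=1$ and $\Omega(u_i^*xu_i)=\Omega(x)$. By compactness, a single state does this for all unitaries of $p\mathcal P$. Since $p$ is central and $\Omega(p)=1$, that state is invariant under all unitaries of $\mathcal P$, and so lies in $\mathcal S$.

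If $z$ is a self-adjoint central element, its spectral projection $p$ for $[\tau(z),\infty)$ is non-zero. Hence $\Omega(z)\ge\tau(z)$ for some $\Omega\in\mathcal S$. By the Hahn–Banach theorem, some $\Omega\in\mathcal S$ agrees with $\tau$ on the centre. Tracial states on $\mathcal P$ are determined by their values on the centre [5, Section 8.3], so $\Omega|_{\mathcal P}=\tau$.

For positive $x\in B(K)$ and positive $a\in\mathcal P$, we now have
$$0\le\Omega(a^{1/2}xa^{1/2})=\Omega(xa)\le\|x\|\tau(a).$$
By the Radon–Nikodym theorem, the formula $\tau(\mathbb E(x)a)=\Omega(xa)$ defines a positive operator $\mathbb E\colon B(K)\to\mathcal P$ which fixes $\mathcal P$. Being unital, $\mathbb E$ has norm one. Thus $\mathcal P$ is injective, a contradiction. ∎

**Lemma 4.3.** *If $\mathcal N$ is not injective, then there is a conditional expectation from $\mathcal N$ onto a non-injective subalgebra $\mathcal P$ which has a faithful normal tracial state.*

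**Proof.** Passing to a direct summand, we may assume that $\mathcal N$ is either semifinite or of type III. The fixed point algebra of an action of $\mathbb R$ is the range of a conditional expectation, obtained by averaging with an invariant mean. In the type III case, Theorem B therefore gives conditional expectations
$$\mathcal N\to\mathcal R,\qquad \mathcal R\overline\otimes B(L^2(\mathbb R))\to\mathcal N.$$
The second shows that $\mathcal R$ is not injective, and the first allows us to replace $\mathcal N$ by $\mathcal R$.

So assume that $\mathcal N$ has a faithful normal semifinite trace. The projections $e$ of finite trace form a net increasing to $1$. If each $e\mathcal Ne$ were the range of a conditional expectation $\mathbb E_e$ on $B(eH)$, then a point-weak$^*$ cluster point of the contractions $x\mapsto\mathbb E_e(exe)$ would project $B(H)$ onto $\mathcal N$. Hence some $\mathcal P=e\mathcal Ne$ is not injective, and $x\mapsto exe$ is the required expectation. ∎

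**Theorem 4.4.** *If $\mathcal M$ is infinite dimensional and $\mathcal N$ is not injective, then some $\phi\in CB^2(\mathcal M\times\mathcal M,\mathcal N)$ has no factorization of type B.*

**Proof.** Take $\mathbb E\colon\mathcal N\to\mathcal P$ and $\tau$ from Lemma 4.3, and let $e$ be the unit of $\mathcal P$. Take $p,u_1,\dots,u_n$ from Lemma 4.2 with $K=eH$. Since $A(h)=A(ehe)$, we have $\|A\|<1$ on $S_2(H)$ as well. The state $\omega(x)=\tau(p\,\mathbb E(x))/\tau(p)$ satisfies (4.2), because $\mathbb E(u_ixu_i^*)=u_i\mathbb E(x)u_i^*$ and $\tau$ is a trace. Proposition 4.1 now applies. ∎

**Remark 4.5.** The operator (4.3) is not even a linear combination of bounded bilinear operators $\chi\colon\mathcal M\times\mathcal M\to\mathcal N$ with $\chi(x,x^*)\ge0$ for all $x$. For such a $\chi$, the Cauchy–Schwarz inequality, (4.2) and averaging over signs give
$$\sum_w|\omega(\chi(q_w,q_w)u_w^*)|\le\sum_w\omega(\chi(q_w,q_w))\le\|\chi\|,$$
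whereas the sum on the left diverges for $\phi$. This recovers [9, Theorem 5.3]. It also shows that the completely bounded operator $\sum_kT_k$ is not a linear combination of positive operators. For $\mathcal M=\ell^\infty$ this is the theorem of Haagerup mentioned in the introduction.

## §5. Summary of results

The case $\mathcal M=\mathcal N$ of the following statement is [9, Theorem 6.1].

**Theorem 5.1.** *Let $\mathcal M$ and $\mathcal N$ be von Neumann algebras, and suppose that $\mathcal M$ is infinite dimensional or that $\mathcal M=\mathcal N$. The following are equivalent:*

*(i) $\mathcal N$ is injective;*

*(ii) every $\phi\in CB^2(\mathcal M\times\mathcal M,\mathcal N)$ has a factorization of type CB;*

*(iii) every $\phi\in CB^2(\mathcal M\times\mathcal M,\mathcal N)$ has a factorization of type B;*

*(iv) $\nu\colon CB(\mathcal M,\mathcal N)\otimes_{w^*h}CB(\mathcal M,\mathcal N)\to CB^2(\mathcal M\times\mathcal M,\mathcal N)$ is surjective and is a complete quotient map.*

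**Proof.** (i) $\Rightarrow$ (iv). A $d\times d$ matrix over the target of $\nu$ is an operator $\phi\in CB^2(\mathcal M\times\mathcal M,\mathbb M_d(\mathcal N))$. Since $\mathbb M_d(\mathcal N)$ is injective, Theorem 3.2 factors $\phi$ as a row $\psi$ times a column $\theta$, both with entries in $CB(\mathcal M,\mathbb M_d(\mathcal N))$, such that $\|\psi\|_{cb}\|\theta\|_{cb}=\|\phi\|_{cb}$. With $\Lambda'=\Lambda\times\{1,\dots,d\}$, regard $\psi$ and $\theta$ as $d\times\Lambda'$ and $\Lambda'\times d$ matrices over $CB(\mathcal M,\mathcal N)$. Then $\nu_d(\psi\odot\theta)=\phi$ and $\|\psi\odot\theta\|\le\|\phi\|_{cb}$. As $\nu$ is a complete contraction, (iv) follows.

(iv) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Every operator in the range of $\nu$ has a type CB factorization, and such a factorization is of type B.

(iii) $\Rightarrow$ (i). If $\mathcal M$ is infinite dimensional, this is Theorem 4.4. Otherwise $\mathcal N=\mathcal M$ is finite dimensional, and hence injective. ∎

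**Remark 5.2.** The proof of (i) $\Rightarrow$ (iv) is unchanged if the two copies of $\mathcal M$ are replaced by arbitrary operator spaces $\mathcal X$ and $\mathcal Y$. Theorems 3.2 and 4.4 above are Theorems 4.4 and 5.4 of [9] in their full generality, with no separability or normality assumptions.

## References

1. D.P. Blecher and R.R. Smith, The dual of the Haagerup tensor product, J. London Math. Soc., 45 (1992), 126–144.
2. E. Christensen and A.M. Sinclair, Representations of completely bounded multilinear operators, J. Funct. Anal., 72 (1987), 151–181.
3. A. Connes, Classification of injective factors, Ann. Math., 104 (1976), 73–115.
4. U. Haagerup, Injectivity and decomposition of completely bounded maps, Lecture Notes in Math., 1132, Springer-Verlag, 1985, pp. 170–222.
5. R.V. Kadison and J.R. Ringrose, Fundamentals of the theory of operator algebras II, Academic Press, Orlando, 1986.
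6. C. Le Merdy, I.G. Todorov and L. Turowska, Bilinear operator multipliers into the trace class, J. Funct. Anal., 279 (2020); arXiv:1910.06549.
7. W.L. Paschke, Inner product modules over $B^*$-algebras, Trans. Amer. Math. Soc., 182 (1973), 443–468.
8. V.I. Paulsen and R.R. Smith, Multilinear maps and tensor norms on operator systems, J. Funct. Anal., 73 (1987), 258–276.
9. A.M. Sinclair and R.R. Smith, Factorization of completely bounded bilinear operators and injectivity, J. Funct. Anal., 157 (1998), 62–87; arXiv:math/9804026.
10. M. Takesaki, Duality for crossed products and the structure of von Neumann algebras of type III, Acta Math., 131 (1973), 249–310.
11. M. Takesaki, Theory of operator algebras I, Springer-Verlag, Berlin, 1979.
12. M. Takesaki, Theory of operator algebras II, Springer-Verlag, Berlin, 2003.
13. G. Wittstock, Ein operatorwertiger Hahn–Banach Satz, J. Funct. Anal., 40 (1981), 127–150.
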